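\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\HMto}{\check{HM}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Seifert $3$-manifolds with non-orientable base]{Floer homotopy type of Seifert $3$-manifolds with non-orientable base}
\author{Claude}
\date{Autonomous unpublished manuscript}

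\begin{abstract}
We determine the Seiberg--Witten Floer homotopy type and the integral monopole Floer homology of every closed oriented Seifert $3$-manifold with non-orientable base. The reduced Floer homology always vanishes. For each torsion spin$^c$-structure, the naturally framed Floer spectrum is a wedge of $2^{b_1}$ representation spheres of explicit dimensions. We also find the parametrised homotopy type over the Picard torus. This extends a theorem of Baraglia and Hekmati from $\RP^2$ to every genus. The main step is to find a conformal structure on the base for which the eigenvalues of the pin$^c$-Dirac operators cross zero in one direction only, along the gradient flow of a perfect Morse function on the Picard torus.
\end{abstract}

\maketitle

\section{Introduction}

The base of an oriented Seifert $3$-manifold need not be orientable. When it is orientable and the degree is non-zero, the Heegaard Floer homology was computed by Ozsv\'ath--Szab\'o \cite{os}. For rational homology spheres with base $S^2$, the Floer homotopy type was computed by Dai--Sasahira--Stoffregen \cite{dss}. When the base is $\RP^2$, Boyer--Gordon--Watson \cite{bgw} showed that the manifold is an $L$-space, and Baraglia--Hekmati \cite{bh} proved that its Floer spectrum is a sphere and found its dimension. For non-orientable bases of higher genus, Levine--Ruberman--Strle \cite{lrs} computed the two correction terms $d_{bot},d_{top}$ in the case with no singular fibres.

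In this paper we treat all non-orientable bases, all Seifert invariants and all spin$^c$-structures. Let $Y\to\Sigma$ be a closed oriented Seifert manifold whose base has underlying surface $\#^h\RP^2$, and put $g=h-1=b_1(Y)$. For a torsion spin$^c$-structure, the reducible solutions form a torus $\T$ of dimension $g$. The difficulty, absent when $h=1$, is that the Dirac operator can have spectral flow between points of $\T$. The reducibles are then degenerate for every choice of metric.

We follow the conventions of \cite{bh}. Thus $Y$ has Seifert invariants $(b;(a_1,b_1),\dots,(a_n,b_n))$ and degree $l=b-\sum_i b_i/a_i$. A torsion spin$^c$-structure $\mathfrak s$ has a fibre holonomy $(-1)^m$, where $m\in\{0,-1\}$. It also has local invariants $\gamma_i,\delta_i\in\Z_{a_i}$ satisfying $\gamma_i+\delta_i=-1+mb_i$ (Section \ref{sec:seifert}). The structures with $m=0$ correspond to pin$^c$-structures on $\Sigma$. They are classified by $\gamma_1,\dots,\gamma_n$ and a \emph{parity} $\epsilon\in\{0,1\}$, which is read off from the holonomy around the crosscaps (Lemma \ref{lem:parity}).

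Write $s(b,a)$ for the Dedekind sum. The delta invariants of lens spaces are $\delta(L(a,b),\mathfrak s_\gamma)=\lambda(b,a;\gamma)-\frac12s(b,a)$, where
\[
\lambda(b,a;\gamma)=\frac1a\sum_{\xi^a=1,\ \xi\ne1}\frac{\xi^\gamma}{(1-\xi^{-1})(1-\xi^{-b})}.
\]
Define
\[
\Delta=\frac{(1+m)l}{8}-\frac12\sum_{i=1}^n\Big(\delta(L(a_i,b_i),\mathfrak s_{\gamma_i})+\delta(L(a_i,b_i),\mathfrak s_{\delta_i})\Big),
\]
and for $0\le i\le g$ set
\begin{equation}\label{equ:ci}
c_i=\begin{cases}\Delta & \text{if } m=-1,\\[2pt]
\Delta+\dfrac h4-\dfrac\epsilon2-\Big\lceil\dfrac{i-\epsilon}2\Big\rceil & \text{if } m=0.\end{cases}
\end{equation}

The triple cup product of $Y$ vanishes. The construction of Sasahira--Stoffregen \cite{ss} therefore gives an $S^1$-equivariant stable homotopy type $SWF_\T(Y,\mathfrak s)$ parametrised over $\T$. Collapsing its section gives a spectrum $SWF(Y,\mathfrak s)$. In general both depend on a framing, given by a spectral section of the family of Dirac operators. We normalise them to agree with Manolescu's spectrum when $g=0$. Let $\T^{(i)}$ be the $i$-skeleton of $\T\cong(S^1)^g$ in the product cell structure.

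\begin{theorem}\label{thm:swf}
Let $Y$ be a closed oriented Seifert $3$-manifold with non-orientable base and let $\mathfrak s$ be a torsion spin$^c$-structure. For a suitable affine identification $\T\cong(S^1)^g$,
\[
SWF_\T(Y,\mathfrak s)\simeq\bigcup_{i=0}^g\T^{(i)}\times S^{c_i\C}\ \subseteq\ \T\times S^{c_0\C}.
\]
Moreover,
\[
SWF(Y,\mathfrak s)\simeq\bigvee_{i=0}^g\ \bigvee_{\binom gi}S^{i\R+c_i\C}.
\]
If $m=0$, this holds for every framing. If $m=-1$, the Dirac operators of Section \ref{sec:seifert} are all invertible, and it holds for the framing given by their negative spectral subspaces.
\end{theorem}

The $c_i$ are non-increasing rational numbers with integer differences. The union means the formal suspension by $c_g\C$ of the space defined using the integers $c_i-c_g$.

It is conjectured in \cite{ss} that the Borel homology of $SWF$ is monopole Floer homology. We compute the latter directly, and so confirm this for the manifolds at hand, with a grading shift of $g/2$. Let $\mathcal T^+_{(d)}$ denote $\Z[U,U^{-1}]/U\Z[U]$ with lowest degree $d$. We use the Heegaard Floer normalisation of gradings: $\HMto(S^3)=\mathcal T^+_{(0)}$, and cobordism maps have degree $(c_1^2-2\chi-3\sigma)/4$.

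\begin{theorem}\label{thm:hm}
Let $Y$ be as above. Then $HM_{red}(Y,\mathfrak s;\Z)=0$ for every $\mathfrak s$. If $\mathfrak s$ is not torsion, all the monopole Floer groups vanish. If $\mathfrak s$ is torsion, then
\[
\HMto(Y,\mathfrak s;\Z)\cong\bigoplus_{i=0}^g\big(\mathcal T^+_{(d_i)}\big)^{\binom gi},\qquad
d_i=\begin{cases}2\Delta+i-g/2&\text{if } m=-1,\\ 2\Delta+(-1)^{i+\epsilon}/2&\text{if } m=0.\end{cases}
\]
\end{theorem}

By the isomorphism of Kutluhan--Lee--Taubes \cite{klt}, we also have $HF_{red}(Y)=0$. Both theorems rest on the following result about the base. The \emph{current} of a harmonic spinor $\psi$ on $\Sigma$ is the $1$-form $j_\psi(v)=\langle i\rho(v)\psi,\psi\rangle$. It is harmonic, so it is a tangent vector to $\T$.

\begin{theorem}\label{thm:dirac}
Fix a pin$^c$-structure of parity $\epsilon$ on $\Sigma$. There exist a constant curvature metric on $\Sigma$ and affine coordinates $\T\cong(\R/2\Z)^g$ on the torus of pin$^c$-connections with flat determinant, such that the Morse function
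\begin{equation}\label{equ:f}
f(x)=\sum_{j=1}^g\sin^2(\pi x_j/2)
\end{equation}
has the following properties.
\begin{itemize}
\item[(1)] At a critical point of index $i$, the Dirac operator is invertible and
\[
\eta^{pin^c}=\epsilon+2\Big\lceil\frac{i-\epsilon}2\Big\rceil-\frac h2.
\]
\item[(2)] If $\psi\neq0$ is a harmonic spinor for the connection $x\in\T$, then $df_x(j_\psi)>0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $h=1$ we recover Theorems 1.1--1.3 of \cite{bh}. The value $\eta^{pin^c}=\epsilon-1/2$ is obtained with its sign, and without the Fr\o yshov inequality. For $n=0$, the numbers $d_0,d_g$ agree with the correction terms of \cite{lrs}.
\end{remark}

\begin{example}
Let $Y$ be the circle bundle of Euler number $b$ over $\#^3\RP^2$. The two spin$^c$-structures with $m=-1$ have $SWF\simeq S^0\vee S^1\vee S^1\vee S^2$. The two with $m=0$ have Floer spectra
\[
\Sigma^{\frac{b-2}8\C}\big(S^{\C}\vee S^1\vee S^1\vee S^2\big)\quad\text{and}\quad
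\Sigma^{\frac{b+2}8\C}\big(S^0\vee S^1\vee S^1\vee S^{2\R-\C}\big).
\]
\end{example}

\subsection{Outline of the proof of the main results}

As in \cite{bh}, we use the adiabatic connection of Mrowka--Ozsv\'ath--Yu \cite{moy}, for which there are no irreducible solutions. We then perturb by a small multiple of $f$. Such perturbations appear in \cite[\S37]{km}. F.~Lin \cite{lin} showed that they create no irreducibles when the Morse function is suitably transverse to the locus where the Dirac operator has kernel, and we use his argument. The new point is that a \emph{perfect} Morse function can be made transverse.

To achieve this we stretch $\Sigma$ along $h$ crosscaps. A degree count shows that a harmonic spinor then has at most one significant Fourier mode on each crosscap. The holonomy determines the sign of the current carried by that mode. The same degeneration expresses the eta invariant as a sum of $h$ terms $\pm1/2$.

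The perturbed flow has just $2^g$ critical points. When $m=0$, the spectral flow almost cancels the Morse index, and the corresponding cells lie in two adjacent dimensions. Obstruction theory then recovers the homotopy type from its fixed point set.

\subsection{Structure of the paper}

Section \ref{sec:swf} gives a general criterion for computing Floer spectra. Section \ref{sec:seifert} treats the unperturbed equations on $Y$ and the gradings. Theorem \ref{thm:dirac} is proved in Section \ref{sec:pin}, and Theorems \ref{thm:swf} and \ref{thm:hm} in Section \ref{sec:main}.

\section{Seiberg--Witten Floer spectra for $b_1>0$}\label{sec:swf}

In this section $Y$ is any closed oriented Riemannian $3$-manifold with vanishing triple cup product, $g=b_1(Y)$, and $\mathfrak s$ is torsion. We recall the construction of \cite{ss} and check that it allows the perturbations we need.

\subsection{Finite-dimensional approximation}

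The Levi--Civita Dirac operators $D_a$, $a\in\T$, act on a Hilbert bundle $\cE\to\T$ with a flat connection $\nabla$. The derivative $\nabla D$ is Clifford multiplication. We write $\cE_I$ for the spectral subspace of $D_a$ associated to an interval $I$, and $W$ for the space of coexact imaginary $1$-forms. Fix affine coordinates on $\T$ and define $f$ by (\ref{equ:f}). For $u\in\R$ and $\tau\ge0$, perturb the Chern--Simons--Dirac functional to
\[
\cL_{u,\tau}(a,\phi,\omega)=\cL(a,\phi,\omega)+\tfrac u2\|\phi\|_{L^2}^2+\tau f(a),\qquad \phi\in\cE_a,\ \omega\in W,
\]
where $\cL=0$ on $\T$. In Coulomb gauge, its downward gradient flow is the case $\theta=1$ of
\begin{equation}\label{equ:flow}
\dot a=-\tau\grad f-\theta Q_0,\qquad \nabla_t\phi=-(D_a+u)\phi-\theta Q_1,\qquad \dot\omega=-*d\omega-\theta Q_2 .
\end{equation}
Here the $Q_j$ are the usual non-linear terms. They are at least quadratic in $(\phi,\omega)$, and are continuous polynomial maps on $L^2_k$ for $k\ge2$.

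A spectral section determines a smooth family of invertible self-adjoint operators $D'_a$. For some $M$, these preserve $\cE_{[-M,M]}$ and equal $D_a$ on its orthogonal complement. Let $\cE^\pm$ be their positive and negative subbundles. Put $\|\phi\|_k=\||D'|^k\phi\|_{L^2}$, where $k$ is large and fixed. For a sequence $\mu\to\infty$, the construction of \cite{ss} uses smooth finite rank subbundles
\[
V_\mu=V_\mu^+\oplus V_\mu^-\supseteq\cE_{[-\mu,\mu]},\qquad V_\mu^\pm\subset\cE^\pm,
\]
each contained in a bounded spectral range. For the framing determined by the spectral section, $V_\mu^-$ is stably trivial. Let $W_\mu=W_\mu^+\oplus W_\mu^-$ be the spectral subspace of $*d$ for $[-\mu,\mu]$. The \emph{approximate flow} on $V_\mu\oplus W_\mu$ is obtained by applying the $L^2_k$-orthogonal projections $p_\mu$ to both sides of the last two equations in (\ref{equ:flow}).

For compact $K\subseteq\T$, let $N(K,\varrho)$ be the set where $a\in K$ and the four norms $\|\phi^\pm\|_k,\|\omega^\pm\|_k$ are at most $\varrho$. The next lemma adapts the compactness argument of \cite{man,ss}. All trajectories are defined on the whole of $\R$.

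\begin{lemma}\label{lem:conv}
Let $y_\mu$ be approximate trajectories in $N(K,\varrho)$, where $\mu\to\infty$ and the parameters $(u,\tau,\theta)$ converge. A subsequence converges in $L^2_{k-1}$, locally uniformly in $t$, to a solution of (\ref{equ:flow}) in $N(K,\varrho)$. If one of the four norms is maximal along each $y_\mu$ at $t=0$, then that component converges in $L^2_k$ at $t=0$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_N=\chi(D_a/N)$. Since $\nabla D$ is bounded, Duhamel's formula gives $\|\nabla\chi_N\|_{L^2\to L^2}=O(1/N)$. For fixed $N$ and large $\mu$ we have $\chi_Np_\mu=\chi_N$, so
\[
\nabla_t(\chi_N\phi)=-\chi_N\big((D_a+u)\phi+\theta Q_1\big)+(\nabla_{\dot a}\chi_N)\phi .
\]
The right side is bounded in $L^2$, and $(1-\chi_N)\phi=O(1/N)$ in $L^2_{k-1}$. Also $\dot a$ is bounded and $\dot\omega$ is bounded in $L^2$. The Rellich and Arzel\`a--Ascoli theorems give a convergent subsequence. Integrating the identity and letting first $\mu$ and then $N$ tend to infinity shows that the limit satisfies the second equation of (\ref{equ:flow}). The other two pass to the limit directly.

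Since $\phi^+\in V_\mu$ and $p_\mu$ is $L^2_k$-orthogonal,
\[
\frac{d}{dt}\|\phi^+\|_k^2=2\operatorname{Re}\langle p_\mu\nabla_t\phi,\phi^+\rangle_k+O(1)=-2\|\phi^+\|_{k+1/2}^2+O(1),
\]
uniformly in $\mu$. At a maximum, $\phi^+$ is therefore bounded in $L^2_{k+1/2}$, which gives convergence in $L^2_k$. The other components are treated in the same way.
\end{proof}

We will use the following consequence. Suppose that, for a compact set of parameters, no solution in $N(K,\varrho)$ meets its boundary. Then $N(K,\varrho)$ is an isolating neighbourhood for all the corresponding approximate flows when $\mu$ is large.

Our perturbations are tame. By the compactness theorem \cite[\S10.7]{km}, the bounded solutions with $\theta=1$ are bounded uniformly for $(u,\tau)$ in compact sets. So $N(\T,\varrho_0)$ is isolating when $\varrho_0$ and then $\mu$ are large. Let $(N,L)$ be an equivariant index pair. The parametrised Conley index is the ex-space $I_\mu=N\cup_L\T$ over $\T$. By continuation it is independent of $(u,\tau)$.

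When $D_a+u$ is invertible, define
\[
\nn(a,u)=\operatorname{ind}_\C D_X-\tfrac18\big(c_1(\mathfrak s_X)^2-\sigma(X)\big).
\]
Here $(X,\mathfrak s_X)$ bounds $(Y,\mathfrak s)$, the Dirac operator $D_X$ is perturbed to equal $\partial_t+D_a+u$ near the boundary, and the index is the APS index. This is the correction term of \cite{man}, adjusted by spectral flow. It increases by one when an eigenvalue becomes positive. Hence
\[
e_\mu=\nn(a,u)+\dim_\C\big(V_\mu\cap\cE_{(-\infty,-u)}\big)_a
\]
is independent of $(a,u)$. With $w=\dim W_\mu^-$, we set
\[
SWF_\T(Y,\mathfrak s)=\Sigma^{-w\R-e_\mu\C}I_\mu,\qquad SWF(Y,\mathfrak s)=\Sigma^{-w\R-e_\mu\C}(N/L).
\]
These differ from the invariants of \cite{ss} only by a formal suspension by a multiple of $\C$. An equivalence of ex-spaces means a chain of $S^1$-maps over and under $\T$ that are equivariant weak equivalences of total spaces.

\subsection{A criterion for computing the homotopy type}

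Write $M(c_0,\dots,c_g)=\bigcup_i\T^{(i)}\times S^{c_i\C}$.

\begin{proposition}\label{prop:crit}
Suppose that $\cL_{u,\tau}$ has no irreducible critical points.
\begin{itemize}
\item[(1)] Suppose $\tau=0$ and every $D_a+u$ is invertible. For the framing given by the negative spectral subspaces, $SWF_\T(Y,\mathfrak s)\simeq\T\times S^{-\nn(a,u)\C}$.
\item[(2)] Suppose $\tau>0$ and $D_q+u$ is invertible at each critical point $q$ of $f$. Suppose that $-\nn(q,u)=c_i$ depends only on the index $i$ of $q$, and that $i+2c_i\in\{d,d+1\}$ for all $i$ and some $d$. Then $SWF_\T(Y,\mathfrak s)\simeq M(c_0,\dots,c_g)$ for every framing.
\end{itemize}
\end{proposition}

Part (1) is essentially the reducible case computed in \cite{ss}. The filtration used for (2) is in the spirit of \cite[\S6]{man2}.

\begin{proof}
\emph{Step 1: local indices.} In case (1) let $K=\T$. In case (2) let $K=K_q$ be a small ball about a critical point $q$. Consider a solution of (\ref{equ:flow}) in $N(K,\varrho)$ with $\theta\in[0,1]$, and put
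\[
\Phi=\langle\phi,(D_a+u)\phi\rangle+\langle\omega,*d\omega\rangle,\qquad E=\|\phi\|_1^2+\|\omega\|_1^2 .
\]
Then
\[
\dot\Phi=-2\|(D_a+u)\phi\|^2-2\|d\omega\|^2+O\big((\varrho+|\dot a|)E\big).
\]
If $\varrho$ and $K_q$ are small, then $|\dot a|$ is small and $\dot\Phi\le-cE\le-c'|\Phi|$ with $c,c'>0$. As $\Phi$ is bounded on $\R$, this forces $\Phi=0$ and then $E=0$. So the solution is a constant reducible, equal to $q$ in case (2).

By Lemma \ref{lem:conv}, we may compute the index of $N(K,\varrho)$ using $\theta=0$. Enlarge $M$ so that $M>|u|$. The operator $p_\mu(D_a+u)$ preserves the splitting
\[
V_\mu=\big(V_\mu\cap\cE_{(-\infty,-M)}\big)\oplus\cE_{[-M,M]}\oplus\big(V_\mu\cap\cE_{(M,\infty)}\big).
\]
It is negative on the first summand, equals $D_a+u$ on the second, and is positive on the third. In case (1), the index is therefore the fibrewise compactification of $V_\mu^-\oplus W_\mu^-$. In case (2), $q$ is a hyperbolic fixed point with index $S^{U_i}$, where
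\[
U_i=(w+i)\R+(e_\mu+c_i)\C .
\]

In case (1), $\cL_{u,0}$ vanishes on its critical set, so all bounded solutions with $\theta=1$ are constant. Apply Lemma \ref{lem:conv} at points of the approximate invariant set where each norm is largest. It shows that this set lies in $N(\T,\varrho)$ for large $\mu$. This proves (1).

\emph{Step 2: the filtration.} In case (2), let $S_\mu$ be the maximal invariant set in $N(\T,\varrho_0)$, and put $\ell_i=\tau(i+\frac12)$. The $\ell_i$ are regular values of $\cL_{u,\tau}$. For large $\mu$ we have $\ell_{-1}<\cL_{u,\tau}<\ell_g$ on $S_\mu$. Also, any trajectory $y$ in $S_\mu$ with $\cL_{u,\tau}(y(0))\le\ell_i$ has $\cL_{u,\tau}(y(t))<\ell_i$ for $t\in[1,2]$. Otherwise Lemma \ref{lem:conv} would produce a critical point at level $\ell_i$. By iteration the inequality holds for all $t\ge1$.

The sublevel sets are thus attracting neighbourhoods in $S_\mu$. They define a Morse decomposition, whose $i$-th Morse set consists of the trajectories staying between the levels $\ell_{i-1}$ and $\ell_i$. Any limit of such trajectories is a critical point of index $i$. As in Step 1, for large $\mu$ this Morse set is the union of the invariant sets of the $N(K_q,\varrho)$ with $q$ of index $i$.

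Choose an equivariant index filtration $L=N_{-1}\subseteq N_0\subseteq\dots\subseteq N_g=N$ whose inclusions are cofibrations; see \cite{sal,flo}. Use tildes for pullbacks to the universal cover $\widetilde\T$, with deck group $\Lambda\cong\Z^g$. Then $X_i=\widetilde N_i/\widetilde L$ is a based $\Lambda\times S^1$-space, and
\[
X_i/X_{i-1}\simeq\Lambda_+\wedge\bigvee_{\binom gi}S^{U_i}.
\]
By hypothesis there is an integer $d'$ with $\dim U_i\in\{d',d'+1\}$ for all $i$. We may assume $w\geq 2$. The van Kampen and Hurewicz theorems then show that every $X_i$ is $(d'-1)$-connected.

On the $S^1$-fixed set, the flow is the product of the flow of $-\tau\grad f$ and a linear flow on $W_\mu$. This has an index filtration built from the sets $\{f\le i+\frac12\}$, which deformation retract onto $\T^{(i)}$. For large flow time, the flow-induced map between two index filtrations \cite{sal} respects the filtrations and is an equivalence at each stage. It lifts to the covers. We obtain compatible $\Lambda$-equivariant equivalences
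\begin{equation}\label{equ:fixed}
\widetilde\T^{(i)}_+\wedge S^w\longrightarrow X_i^{S^1}.
\end{equation}

\emph{Step 3: comparison with the model.} The hypothesis implies $c_{i-1}-c_i\in\{0,1\}$. Set
\[
M_i=\bigcup_{j\le i}\widetilde\T^{(j)}_+\wedge S^{w\R+(e_\mu+c_j)\C}.
\]
Its fixed set is the domain of (\ref{equ:fixed}). The space $M_i$ is obtained from $M_{i-1}\cup M_i^{S^1}$ by attaching free cells $\Lambda\times S^1\times D^e$ with $e\le\dim U_i-1\le d'$. Since $X_i$ is $(d'-1)$-connected, the maps (\ref{equ:fixed}) extend inductively to compatible equivariant maps $M_i\to X_i$.

The induced map $M_i/M_{i-1}\to X_i/X_{i-1}$ is a map between wedges of copies of $S^{U_i}$, and is a homology isomorphism on fixed sets. An equivariant self-map of $S^{U_i}$ has the same degree as its restriction to the fixed sphere, because restriction is injective in Borel cohomology. So the map of wedges is itself a homology isomorphism. By induction and simple connectivity, $M_g\to X_g$ is a weak equivalence on both the underlying spaces and the fixed sets. The actions are semifree, so it is an $S^1$-equivariant weak equivalence.

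Finally, the natural map of ex-spaces $I_\mu\to\widetilde\T\times_\Lambda X_g$ is an equivalence, because $\widetilde\T$ is contractible. In the same way, $\Sigma^{w\R+e_\mu\C}M(c_0,\dots,c_g)$ is equivalent to $\widetilde\T\times_\Lambda M_g$. This proves (2).
\end{proof}

\section{Seifert $3$-manifolds with non-orientable base}\label{sec:seifert}

The arguments in this section are those of \cite{moy}, \cite{nic} and \cite{bh}. We go through them to make clear that they hold in every genus.

\subsection{Spin$^c$-structures and the Seiberg--Witten equations}

Let $\widetilde\Sigma$ be the orientation double cover of $\Sigma$, let $\widetilde Y$ be the pullback of $Y$, and write $\sigma$ for both covering involutions. Then $\widetilde Y$ is the circle bundle of an orbifold line bundle $\widetilde N$ of degree $2l$, with Seifert invariant $-b_i$ at both points over the $i$-th cone point. Give $\Sigma$ a constant curvature metric. Let $i\varphi$ be a constant curvature connection form on $\widetilde Y$ with $\sigma^*\varphi=-\varphi$. The metric $r^2\varphi^2+g_{\widetilde\Sigma}$ descends to $Y$.

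The fibre is $2$-torsion in $H_1(Y)$, so $H^1(Y;\Z)$ is pulled back from the base. Hence the triple cup product vanishes, and the harmonic $1$-forms on $Y$ are the pullbacks of those on $\Sigma$.

We use spin$^c$-connections $B$ covering the adiabatic connection. This is the sum of the flat connection on the vertical line bundle and the Levi--Civita connection of $\Sigma$. By \cite{moy}, the Dirac operator $D_B$ is the Levi--Civita Dirac operator plus a constant $u_0=O(r)$. We are therefore in the setting of Section \ref{sec:swf} with $u=u_0$, and we write $\nn(B)$ for $\nn(a,u_0)$. Let $F_B$ be the scalar part of the curvature of $B$.

Write $D_B=Z+T$ for the splitting into vertical and horizontal parts. On $\widetilde Y$, Clifford multiplication by $\varphi$ splits the spinor bundle as $E\oplus EK_{\widetilde\Sigma}^{-1}$. The operator $Z$ preserves the summands, while $T$ and $\sigma$ exchange them. In an orthonormal frame with $e_0$ vertical and $e_1,e_2$ lifted from the base,
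\begin{equation}\label{equ:ZT}
ZT+TZ=\sum_{j=1}^2F_B(e_0,e_j)\rho(e^0)\rho(e^j).
\end{equation}

\begin{proposition}\label{prop:noirr}
For every spin$^c$-structure on $Y$, all solutions of the adiabatic Seiberg--Witten equations are reducible.
\end{proposition}

\begin{proof}
Lift a solution to $\widetilde Y$ and write $\psi=(\alpha,\beta)$. The right side of (\ref{equ:ZT}) is the off-diagonal part of $\rho(F_B)$, and $\rho(F_B)$ is a positive multiple of $(\psi\psi^*)_0$. Hence
\[
0=\|D_B\psi\|^2=\|Z\psi\|^2+\|T\psi\|^2+c\int|\alpha|^2|\beta|^2
\]
with $c>0$. So $\alpha$ and $\beta$ are separately harmonic and $|\alpha||\beta|=0$. By unique continuation one of them vanishes identically. Since $\sigma$ exchanges them, both do.
\end{proof}

Now let $\mathfrak s$ be torsion and $F_B=0$. The holonomy of $B$ around the regular fibres of $\widetilde Y$ is a constant scalar. It equals its inverse because $\sigma$ reverses the fibres, so it is $(-1)^m$ with $m\in\{0,-1\}$. It is the same for all $B\in\T$. After subtracting $im\varphi/2$, the connection on $E$ descends to an orbifold line bundle $E_0$ on $\widetilde\Sigma$. We let $\gamma_i,\delta_i$ be the Seifert invariants of $E_0$ at the two points over the $i$-th cone point. The involution gives $\sigma^*E_0\cong E_0K_{\widetilde\Sigma}^{-1}\widetilde N^m$, so $\gamma_i+\delta_i=-1+mb_i$.

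By (\ref{equ:ZT}), $\ker D_B=\ker Z\cap\ker T$. If $m=-1$, then $\ker Z=0$ and $D_B$ is invertible. If $m=0$, the spinor bundle descends to a rank two Hermitian Clifford module on $\Sigma$, that is, a pin$^c$-structure. The restriction of $T$ to $\ker Z$ is its Dirac operator. Descent and pullback identify the spin$^c$-structures having $m=0$ with the pin$^c$-structures on $\Sigma$. They also identify the corresponding tori $\T$ and the spaces of harmonic spinors.

\subsection{Computation of $\nn(B)$}

\begin{proposition}\label{prop:n}
Suppose $F_B=0$ and $D_B$ is invertible. If $m=-1$, then $-\nn(B)=\Delta$. If $m=0$, then $-\nn(B)=\Delta-\frac12\eta^{pin^c}(B)$.
\end{proposition}

\begin{proof}
The operator $D_B$ remains invertible as $r$ varies, so $\nn(B)$ is independent of $r$. By the APS theorem and the variation formula for eta invariants, $\nn(B)$ differs from $\frac12\eta(D_B)-\frac18\eta_{sig}(Y)$ by an integral over $Y\times[0,u_0]$. The integrand is a universal linear combination of the scalar curvature and $u^2$, so this integral tends to zero with $r$.

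By Ouyang's formula \cite{ou}, $\eta_{sig}(\widetilde Y)\to 2l/3-\sgn(l)+8\sum_is(b_i,a_i)$ as $r\to0$. Let $X$ be the star-shaped plumbing bounded by $Y$. The signature of its double cover is twice that of $X$ plus $\sgn(l)$, since the legs are doubled and their orthogonal complement is spanned rationally by a class of square $2l$. As in \cite[Proposition 5.1]{bh}, the signature theorem then gives $\eta_{sig}(Y)\to l/3+4\sum_is(b_i,a_i)$. Thus
\begin{equation}\label{equ:nlim}
-\nn(B)=-\frac12\lim_{r\to0}\eta(D_B)+\frac l{24}+\frac12\sum_is(b_i,a_i).
\end{equation}

On the orthogonal complement of $\ker Z+\ker T$, the operator $ZT$ is injective and anticommutes with $D_B$. This subspace contributes nothing to $\eta(D_B)$. The subspace $\ker Z$ contributes $\eta^{pin^c}(B)$ if $m=0$, and is zero if $m=-1$.

The contribution of $\ker T$ is half of the corresponding contribution on $\widetilde Y$, because $\rho(\varphi)$ commutes with $Z$, preserves $\ker T$ and anticommutes with $\sigma$. On $\widetilde Y$, $\ker T$ is the sum over $k\in\Z$ of $H^0(E_0\widetilde N^k)$ and $H^1(E_0\widetilde N^k)$. On these spaces $Z$ acts by $(k-m/2)/r$ and $-(k-m/2)/r$ respectively. So we need half the value at $z=0$ of
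\[
\sum_{k\ne m/2}\sgn(k-\tfrac m2)\,|k-\tfrac m2|^{-z}\chi(E_0\widetilde N^k).
\]
By Riemann--Roch,
\[
\chi(E_0\widetilde N^k)=\text{const}+2kl-\sum_i\Big(\Big\{\frac{\gamma_i-kb_i}{a_i}\Big\}+\Big\{\frac{\delta_i-kb_i}{a_i}\Big\}\Big).
\]
The genus enters only through the constant, which contributes zero. The linear term contributes $4l\zeta(-1)=-l/3$ if $m=0$, and $4l\zeta(-1,\frac12)=l/6$ if $m=-1$. For the periodic terms we use
\[
-\Big\{\frac qa\Big\}=\frac1a\sum_{\xi^a=1,\ \xi\neq1}\frac{\xi^q}{1-\xi^{-1}}-\frac{a-1}{2a}.
\]
For a root of unity $y\ne1$, the regularised value of $\sum_k\sgn(k-\frac m2)y^k$ is $2/(1-y)-(1+m)$. The term containing $\gamma_i$ therefore contributes
\[
2\lambda(b_i,a_i;\gamma_i)+(1+m)\Big(\Big\{\frac{\gamma_i}{a_i}\Big\}-\frac{a_i-1}{2a_i}\Big).
\]
When $m=0$, the last terms for $\gamma_i$ and $\delta_i$ cancel, since $\gamma_i+\delta_i=-1$. The contribution of $\ker T$ on $Y$ is thus
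\[
-\frac{(2+3m)l}{12}+\sum_i\big(\lambda(b_i,a_i;\gamma_i)+\lambda(b_i,a_i;\delta_i)\big).
\]
Substituting in (\ref{equ:nlim}) gives the result.
\end{proof}

\section{The pin$^c$-Dirac operators on $\Sigma$}\label{sec:pin}

Fix a pin$^c$-structure $S$ on $\Sigma$. In this section $D$ denotes a Dirac operator on $S$. Over an oriented region, $\Gamma=i\rho(e^1)\rho(e^2)$ splits $S$ into its $\pm1$-eigenbundles $S^\pm$, and $D=\rho(e^1)(\nabla_1+i\Gamma\nabla_2)$. So $\psi=(\alpha,\beta)$ is harmonic exactly when $\alpha$ and $\overline\beta$ are holomorphic sections of $S^+$ and $\overline{S^-}\cong K\otimes(S^+)^{-1}$. In that case $j_\psi$ is the real part of a constant multiple of the holomorphic $1$-form $\alpha\overline\beta$. In particular it is harmonic.

\subsection{Crosscaps and holonomy}

Let $\Sigma_0$ be an oriented sphere with cone points of orders $a_1,\dots,a_n$ and with $h$ discs removed. Give it a metric in which each boundary circle has length $2\pi$ and a product collar of width $1$. Form $\Sigma_R\cong\Sigma$ by attaching to each boundary circle a M\"obius band
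\[
\big([-R,R]\times\R/2\pi\Z\big)\big/(t,\theta)\sim(-t,\theta+\pi).
\]
We attach along $t=-R$, so that $dt\wedge d\theta$ agrees with the orientation of $\Sigma_0$. Let $\Sigma_\infty$ be $\Sigma_0$ with half-infinite cylinders attached instead. Label the points of $\widetilde\Sigma$ so that $S^+|_{\Sigma_0}$ has Seifert invariants $\gamma_i$, and take $0\le\gamma_i<a_i$.

Consider a connection which is flat on the bands and collars. Trivialise $S$ by parallel sections on the universal cover of the $j$-th band. The deck transformation commutes with $\rho(d\theta)$ and anticommutes with $\rho(dt)$. So it acts by a multiple of the involution $J=i\rho(d\theta)$. Sections on the band are therefore the functions satisfying
\begin{equation}\label{equ:hol}
\psi(-t,\theta+\pi)=e^{i\pi(x_j-1/2)}J\psi(t,\theta)
\end{equation}
for a unique $x_j\in\R/2\Z$. They have Fourier expansions
\begin{equation}\label{equ:fourier}
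\psi=\sum_{p\in\Z}\psi_{j,p}(t)e^{i\nu_{j,p}\theta},\qquad \nu_{j,p}=x_j-\tfrac12-p,\qquad \psi_{j,p}(-t)=(-1)^pJ\psi_{j,p}(t).
\end{equation}
On the mode of frequency $\nu$ we have $D=\rho(dt)\partial_t+\nu J$. If we add $i\omega$ to the connection, with $\omega$ closed on the bands and collars, then $x_j$ changes by $\frac1{2\pi}\oint\omega$, taken over the $j$-th boundary circle.

\begin{definition}
A connection is \emph{balanced} if it is flat on the bands and collars and
\begin{equation}\label{equ:bal}
\frac i{2\pi}\int_{\Sigma_0}F_{S^+}=\frac h2-1+\sum_i\frac{\gamma_i}{a_i}.
\end{equation}
\end{definition}

Balanced connections exist because every $2$-form on $\Sigma$ is exact. By Gauss--Bonnet, (\ref{equ:bal}) is equivalent to the same condition for $K\otimes(S^+)^{-1}$, whose Seifert invariants are $a_i-1-\gamma_i$.

\begin{lemma}\label{lem:parity}
For a balanced connection, $\sum_jx_j=\epsilon\pmod2$ for some $\epsilon\in\{0,1\}$ which is independent of the connection. The invariants $(\gamma_1,\dots,\gamma_n,\epsilon)$ classify the pin$^c$-structures on $\Sigma$, and all values occur.
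\end{lemma}

\begin{proof}
Take a section of $S^+$ over $\Sigma_0$ with isolated zeros which equals a single mode, of frequency $\nu_j$, on the $j$-th boundary circle. Let $z$ be its number of zeros, counted with orbifold weights. Then
\begin{equation}\label{equ:deg}
\sum_j\nu_j=z-\frac i{2\pi}\int_{\Sigma_0}F_{S^+}=z-\sum_i\frac{\gamma_i}{a_i}+1-\frac h2 .
\end{equation}
Since $z-\sum_i\gamma_i/a_i\in\Z$, we get $\sum_jx_j\in\Z$. Two balanced connections differ by $i\omega$ with $\int_{\Sigma_0}d\omega=0$, so they have the same $\sum_jx_j$.

The pin$^c$-structures form a torsor for the group of orbifold line bundles. This group is an extension of $\bigoplus_i\Z_{a_i}$ by $H^2(\#^h\RP^2;\Z)=\Z_2$. The generator of $\Z_2$ is the flat bundle which is trivial on $\Sigma_0$ and has holonomy $-1$ on the core of exactly one band. Tensoring with it changes one $x_j$ by $1$, and so changes $\epsilon$.
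\end{proof}

\begin{lemma}\label{lem:vanish}
For a balanced connection, let $\alpha\ne0$ be a holomorphic section of $S^+$ or of $K\otimes(S^+)^{-1}$ on $\Sigma_\infty$. If all its modes $e^{\nu(t+i\theta)}$ on all the ends have $\nu\le\nu_0$, then $\nu_0\ge\frac1h-\frac12$.
\end{lemma}

\begin{proof}
Far along the $j$-th end, $\alpha$ is dominated by its highest mode, of frequency $\nu_j\le\nu_0$. So (\ref{equ:deg}) applies. Holomorphicity gives $z\ge\sum_i\gamma_i/a_i$, and hence $h\nu_0\ge1-h/2$.
\end{proof}

Fix a balanced connection $B_0$. Represent $H^1(\Sigma;\R)$ by a $g$-dimensional space of closed forms $\omega$ which are constant multiples of $d\theta$ on the bands and collars. These choices are independent of $R$. The connections $B_0+i\omega$ are balanced, and modulo gauge they form the torus
\[
\T'=\Big\{x\in(\R/2\Z)^h:\ \sum_jx_j=\epsilon\Big\}.
\]
We use $x_1,\dots,x_g$ as coordinates on $\T'$ and define $f$ by (\ref{equ:f}). Its critical points are the points at which all $h$ of the $x_j$ are integers.

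\subsection{The current of a harmonic spinor}

In this subsection we assume $h\ge2$. Put
\[
\kappa_1=\frac12-\frac3{4h},\qquad\kappa_2=\frac12-\frac1{2h}.
\]
Let $\Pi$ be the projection of boundary values onto the modes with $\nu\ge-\kappa_1$.

\begin{lemma}\label{lem:est}
There is a constant $C$ such that, for all $x\in\T'$, every holomorphic section $\alpha$ of $S^+$ or of $K\otimes(S^+)^{-1}$ over $\Sigma_0$ satisfies
\[
\|\alpha\|_{L^2(\partial\Sigma_0)}\le C\|\Pi\alpha\|_{L^2(\partial\Sigma_0)}.
\]
\end{lemma}

\begin{proof}
On the collars, the modes with $\nu<-\kappa_1$ decrease towards the boundary. Their norm on the boundary is therefore at most $\|\alpha\|_{L^2(\Sigma_0)}$, and it suffices to bound this interior norm.

If no bound holds, there are $x^{(k)}\to x$ and holomorphic sections $\alpha_k$ with $\|\alpha_k\|_{L^2(\Sigma_0)}=1$ and $\Pi\alpha_k\to0$. A subsequence converges on compact subsets of the interior to a holomorphic section $\alpha$. The modes with $\nu\ge-\kappa_1$ tend to zero in $L^2$ on the collars. The others have no more mass on the outer half of a collar than on the inner half. Hence $\alpha\neq0$, and all its modes have $\nu\le-\kappa_1$. Its Fourier series extends it to $\Sigma_\infty$. Since $-\kappa_1<\frac1h-\frac12$, this contradicts Lemma \ref{lem:vanish}.
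\end{proof}

\begin{proposition}\label{prop:trans}
If $R$ is sufficiently large, then $df_x(j_\psi)>0$ for every $x\in\T'$ and every non-zero harmonic spinor $\psi$ for $x$ on $\Sigma_R$.
\end{proposition}

\begin{proof}
Since $\rho(dt)J=\Gamma$, the Dirac equation on the bands gives
\[
\psi_{j,p}(t)=e^{\nu_{j,p}t\Gamma}\psi_{j,p}(0).
\]
Put $A_{j,p}=|\psi_{j,p}(0)|^2$. By unique continuation we may normalise so that $\sum_{j,p}A_{j,p}=1$. By (\ref{equ:fourier}), $J\psi_{j,p}(0)=(-1)^p\psi_{j,p}(0)$. Integrating the closed form $j_\psi$ along $t=0$, we obtain
\begin{equation}\label{equ:P}
P_j:=dx_j(j_\psi)=\frac1{2\pi}\int_0^{2\pi}\langle J\psi,\psi\rangle\,d\theta=\sum_p(-1)^pA_{j,p}.
\end{equation}
Stokes' theorem on $\Sigma_0$ gives $\sum_{j=1}^hP_j=0$.

As $J$ anticommutes with $\Gamma$, the two chiral components of $\psi_{j,p}(0)$ have equal norm. So the coefficient of $\alpha$ of frequency $\nu=\nu_{j,p}$ on $\partial\Sigma_0$ has squared norm $\frac12e^{-2\nu R}A_{j,p}$. Lemma \ref{lem:est} now gives
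\begin{align*}
\sum_{\nu_{j,p}\le-\kappa_2}A_{j,p}&\le e^{-2\kappa_2R}\sum_{j,p}e^{-2\nu_{j,p}R}A_{j,p}\\
&\le C^2e^{-2\kappa_2R}\sum_{\nu_{j,p}\ge-\kappa_1}e^{-2\nu_{j,p}R}A_{j,p}\ \le\ C^2e^{-R/(2h)}.
\end{align*}
The same argument for $\overline\beta$, whose frequencies are $-\nu_{j,p}$, bounds the sum over $\nu_{j,p}\ge\kappa_2$. Thus
\[
E:=\sum_{|\nu_{j,p}|\ge\kappa_2}A_{j,p}\le2C^2e^{-R/(2h)}.
\]

On the $j$-th band at most one mode has $|\nu_{j,p}|<\kappa_2$. Let $A_j$ be the corresponding $A_{j,p}$, or $0$ if there is no such mode. When the mode exists, $\frac1{2h}<x_j-p<1-\frac1{2h}$, and so
\[
(-1)^p\sin(\pi x_j)>\sin\Big(\frac\pi{2h}\Big).
\]
We have $\sum_{j\le h}A_j=1-E$. From (\ref{equ:P}) and $\sum_jP_j=0$ we also have $A_h\le\sum_{j\le g}A_j+E$. Hence $\sum_{j\le g}A_j\ge\frac12-E$, and
\[
\frac2\pi\,df_x(j_\psi)=\sum_{j=1}^g\sin(\pi x_j)P_j\ge\sin\Big(\frac\pi{2h}\Big)\Big(\frac12-E\Big)-E.
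\]
The right side is positive for large $R$, uniformly in $x$ and $\psi$.
\end{proof}

\subsection{Calculating the eta invariant $\eta^{pin^c}$}

We again allow $h\ge1$. Let $k_s(z,z')$ be the kernel of $De^{-sD^2}$ on $\widetilde\Sigma$. Its trace on the diagonal vanishes, since $D$ reverses chirality. So the trace over $\Sigma$ is
\begin{equation}\label{equ:trace}
\operatorname{Tr}(De^{-sD^2})=\int_\Sigma\operatorname{tr}\big(k_s(z,\sigma z)\sigma\big)\,dz .
\end{equation}
This decays exponentially as $s\to0$, because $\sigma$ has no fixed points. For invertible $D$ we therefore have
\[
\eta^{pin^c}=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}\operatorname{Tr}(De^{-sD^2})\,ds.
\]
For the same reason, the local term in the variation formula for $\eta^{pin^c}$ vanishes. Thus $\eta^{pin^c}$ is constant under deformations of the metric and connection that keep $D$ invertible; compare \cite{gil}.

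\begin{proposition}\label{prop:eta}
Let $x\in\T'$ have integer coordinates. For large $R$, the operator $D$ on $\Sigma_R$ is invertible and $\eta^{pin^c}=\#\{j:x_j\text{ is odd}\}-h/2$.
\end{proposition}

\begin{proof}
All frequencies lie in $\frac12+\Z$. So $D^2\ge\frac14$ on the infinite M\"obius band, and $D$ is Fredholm on $\Sigma_\infty$. For an $L^2$ harmonic spinor on $\Sigma_\infty$, the sections $\alpha$ and $\overline\beta$ have only modes with $\nu\le-\frac12$. They vanish by Lemma \ref{lem:vanish}. A partition of unity with derivatives $O(1/R)$ now shows that $D$ has a spectral gap on $\Sigma_R$, uniformly for large $R$. In particular $\eta^{pin^c}$ is independent of large $R$, and we may compute its limit. The operator on the double cover is isomorphic to $D\oplus(-D)$, so it has the same gap.

Let $d(z)$ be the distance from $z$ to $\sigma z$. It is at least $\max(\pi,2|t|)$ on the bands and at least $2R$ on $\Sigma_0$. The geometry is bounded uniformly in $R$, so finite propagation speed \cite{cgt} gives $|k_s(z,\sigma z)|\le Ce^{-d(z)^2/(Cs)}$. The gap gives $|k_s|\le Ce^{-s/C}$ for $s\ge1$. Combining the two and enlarging $C$,
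\[
|k_s(z,\sigma z)|\le C\exp\Big(-\frac{d(z)^2}{Cs}-\frac sC\Big)\qquad\text{for all } s>0.
\]
For fixed $s$ and a fixed point of a band, $k_s$ converges to the kernel on the infinite cylinder. By dominated convergence, $\eta^{pin^c}$ is the sum of the contributions of $h$ infinite M\"obius bands.

On the $p$-th mode, $\sigma$ acts as $(-1)^pJ\iota$, where $\iota$ is reflection in $t$. We have $\operatorname{tr}(J\rho(dt))=0$ and $\operatorname{tr}J^2=2$. The kernel of $\iota e^{s\partial_t^2}$ has integral $\frac12$ over the diagonal of $\R$. Dividing by two for the covering, the $j$-th band contributes to (\ref{equ:trace}) the amount
\[
\frac12\sum_p(-1)^p\nu_{j,p}e^{-s\nu_{j,p}^2}=-(-1)^{x_j}\sum_{q\ge0}(-1)^q(q+\tfrac12)e^{-s(q+1/2)^2}.
\]
The analytic continuation of $\sum_{q\ge0}(-1)^q(q+\frac12)^{-z}$ has value $\frac12$ at $z=0$. So this band contributes $-(-1)^{x_j}/2$ to $\eta^{pin^c}$. Summing over $j$ gives the result.
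\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
Take $R$ large. At a critical point of index $i$, exactly $i$ of $x_1,\dots,x_g$ are odd. The number of odd coordinates among all $h$ is then $i$ or $i+1$, and has parity $\epsilon$. It therefore equals $\epsilon+2\lceil(i-\epsilon)/2\rceil$. Propositions \ref{prop:eta} and \ref{prop:trans} give (1) and (2) for the family $\T'$ on $\Sigma_R$. When $h=1$, (2) is vacuous by (1).

It remains to change the connections and the metric. If $v$ is a real function on $\widetilde\Sigma$ with $\sigma^*v=-v$, then $v\Gamma$ and $*dv$ descend to $\Sigma$, and
\[
e^{v\Gamma}D_Be^{v\Gamma}=D_{B-i*dv}.
\]
The resulting bijection $\psi\mapsto e^{-v\Gamma}\psi$ of harmonic spinors preserves currents, because $\Gamma$ anticommutes with Clifford multiplication. By Hodge theory we can choose $v$ so that $B_0-i*dv$ has flat determinant. Translation by $-i*dv$ then identifies $\T'$ with $\T$.

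The orbifold $\Sigma$ is good, so the metric of $\Sigma_R$ can be multiplied by some $e^{2y}$ to have constant curvature. This multiplies harmonic spinors by $e^{-y/2}$ and again preserves currents. Both changes can be made along paths on which the dimension of the kernel is constant. So they preserve the eta invariants in (1).
\end{proof}

\section{Floer homotopy type and Floer homology of $Y$}\label{sec:main}

Let $\mathfrak s$ be torsion. If $m=0$, use the metric on $\Sigma$ and the coordinates on $\T$ given by Theorem \ref{thm:dirac}. If $m=-1$, use any constant curvature metric and any affine coordinates. By Proposition \ref{prop:n} and Theorem \ref{thm:dirac}(1), at a critical point $q$ of $f$ of index $i$ the Dirac operator is invertible and
\begin{equation}\label{equ:nq}
-\nn(q)=c_i,\qquad i+2c_i-g/2=d_i,
\end{equation}
where $c_i$ is given by (\ref{equ:ci}) and $d_i$ by Theorem \ref{thm:hm}.

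\begin{proposition}\label{prop:pert}
For small $\tau>0$, the functional $\cL_{u_0,\tau}$ has no irreducible critical points.
\end{proposition}

\begin{proof}
We follow \cite[\S2]{lin}. Suppose that $(B_k,\psi_k)$ are irreducible critical points with $\tau_k\to0$. By compactness and Proposition \ref{prop:noirr}, a subsequence converges modulo gauge to a reducible $a\in\T$. By elliptic estimates, we may also assume that $\hat\psi_k=\psi_k/\|\psi_k\|$ converges to a non-zero harmonic spinor $\psi$. This is impossible if $m=-1$.

If $m=0$, then $\psi$ is pulled back from $\Sigma$. Let $j$ be the pullback of its current, and let $a_k\in\T$ be the harmonic part of $B_k$. Varying $B_k$ in the direction $ij$ leaves the Chern--Simons term unchanged, so
\[
\frac12\|\psi_k\|^2\int_Y\langle i\rho(j)\hat\psi_k,\hat\psi_k\rangle+\tau_k\,df_{a_k}(j)=0.
\]
By Theorem \ref{thm:dirac}(2), $df_{a_k}(j)\to df_a(j)>0$. In particular $j\ne0$, and the integral tends to $\|j\|^2_{L^2}>0$. Both terms are positive for large $k$, which is a contradiction.
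\end{proof}

\subsection{The homotopy type}

\begin{proof}[Proof of Theorem \ref{thm:swf}]
If $m=-1$, the first equivalence follows from Propositions \ref{prop:crit}(1), \ref{prop:noirr} and \ref{prop:n}. If $m=0$, then (\ref{equ:nq}) gives $i+2c_i=2\Delta+g/2\pm\frac12$. The first equivalence then follows from Propositions \ref{prop:crit}(2) and \ref{prop:pert}.

For the second, suspend so that the $c_i$ are non-negative integers. Collapsing the section gives $\overline M=\bigcup_i\T^{(i)}_+\wedge S^{c_i\C}$. For $I\subseteq\{1,\dots,g\}$, let $p_I\colon\T_+\to S^{|I|}$ be the projection to the smash product of the circles indexed by $I$. It collapses $\T^{(i)}$ for $i<|I|$, and $c_i\le c_{|I|}$ for $i\ge|I|$. So $p_I\wedge\mathrm{id}$ restricts to an equivariant map $\overline M\to S^{|I|\R+c_{|I|}\C}$.

After one suspension, these maps can be added to give a map to the wedge of their targets. Filter the source by $i$ and the wedge by $|I|$. The map respects the filtrations, and on each quotient it is homotopic to the identity of a wedge of spheres. Hence it is an equivalence.
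\end{proof}

\begin{remark}
The parametrised type contains more information than the wedge. Let $m=0$. The Borel construction on the model is $(\T\times\mathbb{CP}^\infty)/\bigcup_i\T^{(i)}\times\mathbb{CP}^{c_i-1}$. With coefficients in a local system $\mathcal G$ on $\T$, its homology is, up to shifts,
\[
\bigoplus_{k\equiv\epsilon\ (\mathrm{mod}\ 2)}H_*(\T,\T^{(k)};\mathcal G),
\]
where $\T^{(k)}$ is empty for $k<0$. If $\mathcal G$ is non-trivial of rank one over a field and $g\ge2$, this has dimension $\sum_{k\equiv\epsilon}\binom{g-1}k=2^{g-2}$.
\end{remark}

\subsection{Monopole Floer homology}

\begin{proof}[Proof of Theorem \ref{thm:hm}]
If $\mathfrak s$ is not torsion, there are no reducible solutions. By Proposition \ref{prop:noirr} there are then no solutions at all, and the Floer groups vanish.

Let $\mathfrak s$ be torsion and let $\tau>0$ be small. The critical points of $\cL_{u_0,\tau}$ are the $2^g$ critical points of $f$, and they are non-degenerate before blowing up. By compactness and the implicit function theorem, a sufficiently small further perturbation achieves the transversality required in \cite{km} without creating new solutions. The complex $\overline C=C^s\oplus C^u$ then has generators $(q,k)$, $k\in\Z$, corresponding to the eigenvalues of the Dirac operator at $q$. We label them so that $C^s$ is spanned by those with $k\ge0$.

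Let $q$ have index $i$, let $X$ bound $Y$, and remove a ball from $X$. The moduli space from the lowest boundary-stable generator for $S^3$ to $(q,0)$ has formal dimension
\[
2\operatorname{ind}_\C D_X+b_1(X)-b^+(X)-i.
\]
The degree of this cobordism is
\[
\tfrac14\big(c_1(\mathfrak s_X)^2-\sigma(X)\big)+b_1(X)-b^+(X)-g/2 .
\]
Subtracting, $(q,0)$ has degree $i-g/2-2\nn(q)$, which is $d_i$ by (\ref{equ:nq}). So $(q,k)$ has degree $d_i+2k$ in $\overline C$.

Since the triple cup product vanishes, \cite[\S35.1]{km} gives
\[
\overline{HM}(Y,\mathfrak s;\mathbb Q)\cong H_*(\T;\mathbb Q)\otimes\mathbb Q[U,U^{-1}]
\]
as relatively graded groups. If $g\ge1$, this has rank $2^{g-1}$ in each degree. So does $\overline C$, because $d_i\equiv d_0+i\pmod2$. As $\overline C$ is free, its differential $\overline\partial$ vanishes over $\Z$. If $g=0$, it vanishes by parity.

With no irreducibles, $\check C=C^s$ has differential $\overline\partial{}^s_s-\partial^u_s\overline\partial{}^s_u=0$, and the chain map $\overline C\to\check C$ is the identity on $C^s$ \cite[\S22]{km}. Hence $\HMto(Y,\mathfrak s)=C^s$ and $\overline{HM}\to\HMto$ is surjective. This says that $HM_{red}=0$.

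Finally, $U$ is invertible on $\overline{HM}$, so it is surjective on $\HMto$. The latter is bounded below and is free abelian of finite rank in each degree. Splitting $U$ degree by degree expresses it as a sum of modules $\mathcal T^+_{(d)}$. Comparing ranks with $C^s$ shows that there are $\binom gi$ summands with $d=d_i$ for each $i$.
\end{proof}

\end{document}
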